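\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\lend}{{\triangleright}}
\newcommand{\rend}{{\triangleleft}}
\newcommand{\Run}{\textsc{Run}}
\newcommand{\Expand}{\textup{\textsc{Expand}}}
\newcommand{\Update}{\textup{\textsc{Update}}}

\begin{document}

\title{On the optimal time overhead of 2-tag systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a 2-tag system can simulate $t$ steps of a single-tape Turing machine, on an input of length $n\leqslant t$, in time $O(nt+t^{5/3}\log^2 t)$. The best previous bound was $O(t^2\log t)$. The new bound is always $O(t^2)$, and it is subquadratic whenever $n=o(t)$. We also obtain $O(t^2)$ for multitape machines. As a function of $t$ alone these bounds are optimal: under any letter-by-letter input encoding, tag systems need time $\Omega(n^2)$ to decide a certain regular language.
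\end{abstract}

\section{Introduction}
How much time is lost when a Turing machine is replaced by a 2-tag system? Many small universal Turing machines (UTMs) are proved universal by way of 2-tag systems, and they all inherit this loss.

The first simulation, due to Cocke and Minsky~\cite{CM}, stores the tape in unary and takes exponential time. Woods and Neary~\cite{WN}, building on their work on cyclic tag systems~\cite{NW}, simulated $t$ steps of a single-tape machine in time $O(t^4\log^2t)$. Neary~\cite{Neary} lowered this to $O(t^2\log t)$, which to our knowledge is the best bound so far. Cook~\cite{Cook} also gave a direct polynomial time simulation by tag systems. These polynomial time constructions keep the whole tape in the dataword, and they traverse it a logarithmic number of times to find the next tape cell. We avoid both costs. Our main result is the following.

\begin{theorem}\label{thm:main}
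For every deterministic single-tape Turing machine $M$ there is a 2-tag system $T_M$ that simulates $M$ in time
\[
O(nt+t^{5/3}\log^2t),
\]
where $n$ is the input length and $t\geqslant n$ bounds the running time of $M$. In particular $T_M$ runs in time $O(t^2)$.
\end{theorem}

The system is not given $t$. As in~\cite{WN}, it is given the input letter by letter, followed by a unary counter of length $O(n)$. The first part of the construction also applies to machines with several tapes.

\begin{theorem}\label{thm:multi}
Every deterministic multitape Turing machine that runs in time $t\geqslant n$ and space $s\geqslant n$ is simulated by a 2-tag system in time $O(ts)$ and space $O(s)$, and hence in time $O(t^2)$.
\end{theorem}

Neither theorem remains true with $o(t^2)$ in place of $O(t^2)$.

\begin{theorem}\label{thm:lower}
A tag system, with any deletion number, that decides $\{00,01,10\}^*$ under a letterwise input encoding takes $\Omega(n^2)$ steps on some input of each even length~$n$.
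\end{theorem}

A single-tape machine decides this language in $n+1$ steps. So the worst-case overhead of 2-tag systems under letterwise encodings is exactly $\Theta(t^2)$. Some restriction on the encoding is needed in Theorem~\ref{thm:lower}, since otherwise the encoder could decide the language itself.

We do not prove that Theorem~\ref{thm:main} is optimal when $t$ is much larger than $n$. For that range we prove only that the exponent $5/3$ cannot be lowered in the pebbling model of storing and recomputing steps (Proposition~\ref{prop:pebble}).

The small UTMs of Minsky, Rogozhin and others simulate 2-tag systems with quadratic overhead, and the bound reported for them in the survey~\cite{Survey} is $O(t^4\log^2t)$. Squaring our bounds gives the following.

\begin{corollary}
A UTM that simulates 2-tag systems with quadratic overhead simulates single-tape machines in time $O(n^2t^2+t^{10/3}\log^4t)$, and multitape machines in time $O(t^4)$.
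\end{corollary}

Writing $A\mapsto B$ when $B$ simulates $A$, our route is
\[
\text{Turing machine}\mapsto\text{row program}\mapsto\text{2-tag system}.
\]
Row programs are a notation for what a 2-tag system can do in a few traversals of its dataword. There are three main steps. First, a traversal can divide a polynomial over $\mathbb F_2$ by $X+1$, which lets us read consecutive bits at a constant number of traversals each. Second, if every bit is stored twice, in mirror image, then many Turing machines can run in one dataword at the same time. Third, we discard most of the tape of $M$, and use these parallel machines to recompute a region when the head approaches it.

Several ingredients are borrowed. Unary stacks and control by parity come from~\cite{CM}, and locating symbols by repeated halving comes from~\cite{NW,WN}. Representing a single-tape computation by short crossing sequences goes back to Hopcroft and Ullman~\cite{HU} and Paterson~\cite{Pat}; time-efficient versions are in~\cite{IM,LL}. We use a form of the oblivious simulation of Pippenger and Fischer~\cite{PF}. Alwen and Blocki~\cite{AB} used parallel recomputation to reduce memory summed over time, in attacks on memory-hard functions. Theorem~\ref{thm:lower} gives a quantitative form to what Cook~\cite{Cook} calls the geometry problem, the difficulty of telling which symbols are adjacent. Its language is the disjointness function, which Sauerhoff and Sieling~\cite{SS} showed to be hard for reversible and quantum ordered branching programs for a related reason. We prove everything that is needed for the three theorems.

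\subsection{Preliminaries}
Logarithms are binary and $\epsilon$ is the empty word. Tape cells are indexed by $\mathbb Z$. The input $x$ occupies cells $0,\ldots,n-1$ and the head starts at cell~$0$. We take $t,s\geqslant\max(n,2)$. Hidden constants may depend on the machine under discussion, but not on its input. Tape symbols are coded by bit strings of a fixed length $\kappa$. No code consists entirely of zeros, so trailing zeros can be told apart from data.

\section{2-tag systems}
\begin{definition}[tag system~\cite{Post}]
A tag system has a finite alphabet $\Sigma$, a deletion number $\beta\geqslant1$, and at most one rule $\sigma\to w_\sigma\in\Sigma^*$ for each $\sigma\in\Sigma$. In one step it reads the first symbol $\sigma$ of its dataword, deletes the first $\beta$ symbols and appends $w_\sigma$. It halts if $\sigma$ has no rule or fewer than $\beta$ symbols remain. A 2-tag system has $\beta=2$.
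\end{definition}

An input encoding $x\mapsto\hat x$ is \emph{letterwise} if for each $n\geqslant 1$ there are maps $e_{n,i}$ from letters to $\Sigma^*$ such that
\[
\hat x=e_{n,1}(x_1)\,e_{n,2}(x_2)\cdots e_{n,n}(x_n)
\]
for all $x=x_1\cdots x_n$. The maps are arbitrary. In particular they can absorb any prefix or suffix, such as a counter, that depends only on~$n$.

We say that a tag system \emph{simulates} $M$ if it halts on $\hat x$ exactly when $M$ halts on $x$, its final read symbol names the final state of $M$, and its final dataword spells out the final tape contents of $M$ in a fixed letter-by-letter code, possibly with extra blanks at the ends. Our systems also carry out every step of $M$ in order. In Theorem~\ref{thm:main} the intermediate configurations are held in a compressed form.

For the lower bound we ask for less. A tag system \emph{decides} a language $L$ if some of its symbols are designated as accepting or rejecting \emph{answer symbols}, on every $\hat x$ it eventually reads one, and the first one it reads is accepting exactly when $x\in L$.

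\section{Row programs}
A \emph{row} is a word over a finite alphabet of \emph{tokens}. It begins with the token $\lend$ and ends with the token $\rend$, and these two occur nowhere else.

\begin{definition}[row program]
A row program has finitely many control states. Each non-halting state $q$ has an instruction $(f_q,\varphi_q,\nu_q)$, where $f_q$ maps tokens to $\{0,1\}$. For a row $c_1\cdots c_\ell$ let
\[
p_i=\sum_{j<i}f_q(c_j)\bmod2,\qquad \pi=\sum_{j\leqslant\ell}f_q(c_j)\bmod2 .
\]
The instruction replaces every $c_i$ by the word $\varphi_q(c_i,p_i,\pi)$ and moves to state $\nu_q(\pi)$. The replacement of $\lend$ begins with $\lend$, that of $\rend$ ends with $\rend$, and no other end tokens are created.
\end{definition}

We say that the instruction \emph{counts} the tokens with $f_q=1$. The control learns the parity of their number. Each token learns the parity of the number on its left, and hence also of the number on its right.

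\begin{lemma}\label{lem:row}
For every row program there is a 2-tag system that executes each instruction, on a row of length $\ell$, in $O(\ell)$ steps.
\end{lemma}
\begin{proof}
Encode a word of tokens in state $q$ by
$\mathrm{enc}_q(c_1\cdots c_\ell)=[q,c_1]\#\cdots[q,c_\ell]\#$.
There are no rules for $[q,c]$ when $q$ is a halting state. The other rules are $\#\to\epsilon$ and, for $p,\pi\in\{0,1\}$,
\begin{align*}
[q,c]&\to[q,c]_0\,[q,c]_1\,\#^{f_q(c)},\\
[q,c]_p&\to[q,c,p]_0\,[q,c,p]_1,\\
[q,c,p]_\pi&\to\#^{e}\,\mathrm{enc}_{\nu_q(\pi)}(\varphi_q(c,p,\pi)),
\end{align*}
where $e=\pi$ if $c=\lend$, and $e=0$ otherwise.

After the first traversal, the symbols coming from $c_i$ start at an offset of parity $p_i$. So the second traversal reads $[q,c_i]_{p_i}$. The word it traverses has length of parity $\pi$, and the word it produces consists of pairs. So the third traversal reads $[q,c_i,p_i]_\pi$ for every $i$. If $\pi=1$ then the last step of the third traversal deletes the extra $\#$. What remains is the encoding of the new row in the new state. Each traversal produces at least four symbols, at least two of them in its first step, so the dataword never becomes too short.
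\end{proof}

\begin{definition}[input encoding]\label{def:input}
The initial row for $x$ consists of $\lend$, one token for each of the $\kappa n$ bits coding $x$, then $2^{\lceil\log(n+1)\rceil}$ copies of a counter token, and $\rend$. The dataword $\hat x$ is its encoding in the start state.
\end{definition}

This encoding is letterwise, has linear length and is computable in logspace.

\subsection{Reading consecutive bits}
From now on a token has one of finitely many \emph{types}, together with a constant number of bits of memory. Each use of a routine in a program has its own auxiliary types and flags, and leaves everything else alone. Tokens of one type need not be adjacent. The \emph{rank} of a token is the number of tokens of its type on its left. The control writes a bit string into the row, at one instruction per bit, by having $\rend$ create tokens on its left.

A \emph{register} with value $v$ is a type that has $v$ tokens. A constant number of instructions suffice to clear, increment or double a register, to test its parity, or to add it to another register. Deleting the tokens of even rank replaces $v$ by $\lfloor v/2\rfloor$. A register with value $2^h$ serves as a \emph{counter} with value $h$. It can be incremented, decremented and tested for zero, since $2^h$ is odd only for $h=0$.

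\begin{lemma}\label{lem:rank}
A loop of $k$ iterations, with $O(1)$ instructions each, presents to every token of a given type the $k$ lowest binary digits of its rank, least significant first.
\end{lemma}
\begin{proof}
Mark all tokens of the type. In each iteration count the marked tokens, and unmark those with an even number of marked tokens on their left. By induction, before iteration $j=0,1,\ldots$ the marked tokens are those of rank $-1$ modulo $2^j$. The token of rank $i$ has $\lfloor i/2^j\rfloor$ of them on its left, and it learns the parity of this number.
\end{proof}

Lemma~\ref{lem:rank} locates one token in logarithmically many instructions. The next lemma pays this price only once for a whole interval. It assumes that the program can run loops of lengths $k$ and $\ell$, and produce the binary digits of $a$ and $a+\ell$, at constant cost per iteration or digit.

\begin{lemma}\label{lem:fetch}
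Suppose that a type has at most $2^k$ tokens, carrying bits $z_0,z_1,\ldots$ in order of rank, and put $z_i=0$ beyond the last token. If $a+\ell<2^k$, then $z_a,\ldots,z_{a+\ell-1}$ can be passed to the control, in this order, by $O(k+\ell)$ instructions and with $O(\ell)$ extra tokens.
\end{lemma}
\begin{proof}
Using Lemma~\ref{lem:rank}, every token compares its rank with $a$ and $a+\ell$, digit by digit. Those with rank in $[a,a+\ell)$ are selected, and each creates a copy of a fresh type. The copies hold the coefficients of
\[
Z(X)=\sum_{d<\ell}z_{a+d}X^d\in\mathbb F_2[X].
\]
Count the copies that carry $1$, and let each copy replace its bit by the parity on its right. The control learns $Z(1)$, and the copies now hold
\[
Z'(X)=\sum_d\Bigl(\sum_{d<e<\ell}z_{a+e}\Bigr)X^d .
\]
We have $Z=(X+1)Z'+Z(1)$, so this instruction divides by $X+1$. After $\ell$ repetitions the control has received bits $y_0,\ldots,y_{\ell-1}$ with $Z=\sum_i y_i(X+1)^i$. These are the coefficients of $Y(X)=Z(X+1)$.

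The control writes the $y_i$ into tokens of another fresh type as they arrive, and then applies the same $\ell$ divisions to $Y$. This time it receives the coefficients of $Y(X+1)=Z(X)$, in order. Finally it deletes the auxiliary tokens.
\end{proof}

\subsection{Stacks and tapes}
We now give a row program a fixed number of binary stacks. Popping an empty stack returns $0$. Initially the first stack holds the code of $x$, first bit on top, and the others are empty. An \emph{operation} is a push, a pop or an ordinary instruction.

\begin{lemma}\label{lem:stack}
Starting from the row of Definition~\ref{def:input}, the stacks can be implemented so that the following holds. If $s\geqslant n+2$ bounds their heights so far, then they occupy $O(s)$ tokens, and any $N$ consecutive operations take $O(N+\log s)$ instructions.
\end{lemma}
\begin{proof}
Each stack is stored as a \emph{pile}: the tokens of one type, one per bit, with the top on the left. We work in phases. We keep a number $w\geqslant1$, both in a register and in a counter, such that every pile has at most $4^w$ tokens when a phase starts. The initial value $w=\kappa+\lceil\frac12\lceil\log(n+1)\rceil\rceil$ is obtained by repeatedly halving the input counter. A phase has four parts.

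(i) For each pile, read the top $w$ bits $z_0,\ldots,z_{w-1}$ by Lemma~\ref{lem:fetch} with $k=2w$, and delete the selected tokens. As the bits arrive, build a register $V=\sum_d z_d2^d$ and a counter $h=w$. This takes one doubling and at most one addition per bit.

(ii) Run the program until it has made $w$ stack operations. A push of $z$ sets $V:=2V+z$ and increments $h$. A pop returns the parity of $V$, halves $V$ and decrements $h$. Throughout, $0\leqslant h\leqslant2w$ and $V<2^h$.

(iii) For each stack, move its $h$ bits to a second register, which reverses them. Remove them from there one at a time, creating a pile token for each immediately to the right of $\lend$. The pile is now up to date.

(iv) Each pile has at most $4^w+w<2\cdot4^w$ tokens. Copy its size to a register, halve $2w$ times and test the parity. This shows whether the size is at least $4^w$. If it is, for some pile, then increment $w$.

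A phase adds $O(w)$ instructions, and every complete phase contains $w$ stack operations. The only surplus bits in a pile are zeros introduced at its bottom by (i) when it is shorter than $w$. Hence a pile exceeds its stack by at most $w$ tokens. So $w$ is incremented only when $4^w\leqslant s+w$, and therefore $4^w=O(s)$ at all times. Both bounds follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
Represent each tape by two stacks. The computation takes $O(t)$ operations. With $O(t)$ more we write the final tapes into the row, delete the other tokens and enter a halting state that names the final state. The space actually used is $O(\min(s,t))$. By Lemma~\ref{lem:stack} we execute $O(t)$ instructions on rows of length $O(\min(s,t))$. Now apply Lemma~\ref{lem:row}.
\end{proof}

In the rest of the paper row programs may use Turing machine tapes, at $O(1)$ operations per step. They can also sort long strings cheaply.

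\begin{lemma}\label{lem:sort}
Let $k\geqslant\log(P+\ell+2)$. A list of $P$ strings of total length $\ell$, each with a key of $O(k)$ bits, can be stably sorted with $O(\ell+Pk^2)$ operations and tokens.
\end{lemma}
\begin{proof}
Write the strings into tokens of a fresh type, and list their keys, starting ranks and lengths on a tape. Merge sort this list in $O(Pk^2)$ steps. Then read the strings back in sorted order by Lemma~\ref{lem:fetch}.
\end{proof}

\subsection{Running many machines at once}
\begin{lemma}\label{lem:batch}
Fix a multitape Turing machine $N$ with write-only output. Suppose that a tape holds words $u_1,\ldots,u_P$ and binary integers $D\geqslant B\geqslant2$. Suppose that each $|u_i|\leqslant B$, and that on each $u_i$ the machine $N$ halts within $D$ steps, keeps its heads within distance $B$ of the origin, and outputs at most $B$ symbols. Then the concatenation of the $P$ outputs can be produced, in order, as tokens of one type, using
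\[
O\Bigl(\sum_i|u_i|+P\log B+D\log^2B\Bigr)
\]
operations and $O(PB+\log D)$ extra tokens.
\end{lemma}

We call an application of this lemma a \emph{batch}, and the $u_i$ its \emph{jobs}.

\medskip\noindent\emph{Proof idea.}
A bit that is signalled by parity disturbs every token to its right. If two tokens signal the same bit, then only the tokens between them notice. So each job gets a central token, with a copy of its memory on either side. Every job has to access its memory in the same pattern, and we arrange this by an oblivious simulation.

\begin{proof}[Proof details]
\emph{Workers.} Each job has a \emph{worker}, which is a contiguous part of the row. A worker has a \emph{hub} token that holds a finite state, and a fixed number of binary stacks. Each stack has exactly $K$ entries, where $K=\Theta(B)$ is a sufficiently large power of two. Ignoring other tokens, a stack with top $z_0$ is laid out around the hub $H$ as
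\[
z_{K-1}\cdots z_1z_0\;H\;z_0z_1\cdots z_{K-1}.
\]
The left and right copies have different types, and all workers use the same types. Modulo $K$, the left copy of the top has rank $-1$ and the right copy has rank $0$. For the bottom it is the other way round. So Lemma~\ref{lem:rank} marks the top and bottom pairs of all workers in $O(\log K)$ operations.

To read, count the top copies that carry $1$. Every earlier worker contributes an even number, so each hub learns its own $z_0$. To pop, delete the top pair and let each bottom copy create a zero on its outer side. To push, delete the bottom pair and let the hub create a pair beside itself, carrying a bit determined by its state. This is correct as long as only zeros are lost at the bottom.

Using two stacks for a tape, the workers thus have tapes of length $O(B)$. The control chooses the head moves, which are the same for all workers. Each hub reads and writes its own symbols. One move costs $O(\log B)$ operations.

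\emph{Loading.} The token $\rend$ creates the hubs one at a time, and only the newest worker takes part in loading. To load a stack with $\ell$ bits, we first make $K-\ell$ pairs of zeros. For each binary digit of $K-\ell$, most significant first, every zero made so far duplicates itself, and then the hub adds one pair if the digit is $1$. After this the hub creates the $\ell$ data pairs, deepest first. So job $i$ is loaded in $O(|u_i|+\log B)$ operations.

\emph{Oblivious simulation.} Store each tape of $N$ on a track, with a mark for its head. A halted machine idles. We define a procedure $\Run(j)$ that performs $2^j$ steps of $N$, provided that every mark starts within distance $2^j$ of the origin. $\Run(0)$ makes a constant number of sweeps over $[-2,2]$. For $j>0$, $\Run(j)$ does the following twice.
\begin{enumerate}
\item Rotate the cells $[-2^{j+1},2^{j+1}]$ of each track cyclically by $-2^j$, $0$ or $2^j$, so that its mark comes within distance $2^{j-1}$ of the origin. Push these choices on a spare stack of the worker.
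\item Call $\Run(j-1)$.
\item Pop the choices and undo the rotations.
\end{enumerate}
A suitable rotation exists because the mark is within distance $3\cdot2^{j-1}$. The steps performed by the recursive call involve only $[-2^j,2^j]$, and no symbol there has wrapped around. So the procedure is correct by induction.

A rotation takes $O(2^j)$ moves that do not depend on the data: sweep to locate the mark, form both rotated copies with a spare tape, and write back whichever version the hub has chosen. Hence $\Run(j)$ makes $O((j+1)2^j)$ moves in a fixed pattern. The control generates this pattern with $O(\log B)$ operations per move. Take $j=\lceil\log B\rceil$ and call $\Run(j)$ a total of $\lceil D/2^j\rceil$ times. This makes $O(D\log B)$ moves, and so takes $O(D\log^2B)$ operations.

\emph{Output.} When $N$ outputs a symbol, the hub creates tokens for its code immediately on its own left. These tokens are therefore ordered by job, and within a job by time. At the end we delete all other tokens of the workers.
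\end{proof}

If the outputs are known to have total length at most $\ell$, then Lemma~\ref{lem:fetch} copies them to a tape in $O(\ell)$ operations.

\section{2-tag systems simulate single-tape machines in time $O(nt+t^{5/3}\log^2t)$}
We now prove Theorem~\ref{thm:main}. At the cost of doubling its time, we assume that $M$ moves its head at every step. For an integer $\lambda\geqslant1$ put
\begin{equation}\label{eq:par}
m=2^\lambda,\qquad b=m\lambda,\qquad E=bm\lambda^4,\qquad \tau=bE,\qquad S=\lambda E .
\end{equation}
Then $\tau=m^3\lambda^6$, $\log\tau=\Theta(\lambda)$ and
\[
S=\tau/m=m^2\lambda^6=\Theta(\tau^{2/3}\log^2\tau).
\]
Assume that $n\leqslant\tau$. We will simulate up to $\tau$ steps of $M$, in $b$ \emph{epochs} of $E$ steps, with $O(\tau)$ operations and $O(n+S)$ tokens.

\subsection{Encoding}
\emph{Block} $j$ consists of the cells $jb,\ldots,(j+1)b-1$. Its \emph{boundaries} are the $b-1$ boundaries between two of its own cells. A step of $M$ \emph{belongs} to the cell scanned at its start.

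The following notions refer to the computation up to a given moment. The \emph{weight} of a set of cells is the number of steps that belong to it. The \emph{crossing sequence} of a boundary lists the states entered in the steps that cross it. A boundary is \emph{thin} if it has been crossed at most $m$ times. A block is \emph{light} if its weight is at most $(b-1)m$, and \emph{heavy} otherwise. A block is \emph{exposed} if it, or one of its two neighbours, is heavy.

A step that crosses a boundary of a block belongs to that block. So a block of weight $W$ has a boundary crossed at most $W/(b-1)$ times. In particular a light block has a thin boundary.

\begin{definition}[records]
The record of a block consists of
\begin{enumerate}
\item[(a)] its weight;
\item[(b)] if it is light, its leftmost least-crossed boundary, with its crossing sequence;
\item[(c)] if it is light and exposed, its first and last thin boundaries, their crossing sequences, and the weight of the cells between them;
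\item[(d)] if it is exposed, its current contents.
\end{enumerate}
Numbers are written in binary. The archive is the list of the records of the blocks $j$ with $|j|\leqslant2E+2$.
\end{definition}

\begin{lemma}\label{lem:size}
During the first $\tau$ steps every record has length $O(b)$, and the archive has length $O(S)$.
\end{lemma}
\begin{proof}
A record has length $O(\lambda+m+b)=O(b)$. The numbers in the archive take $O(E\lambda)=O(S)$ bits. The sequences in (b) have total length at most $\tau/(b-1)=O(E)$. There are at most $\tau/((b-1)m)=O(S/b)$ heavy blocks, and so $O(S/b)$ exposed ones. Hence (c) and (d) contribute $O(S)$.
\end{proof}

The \emph{dossier} of block $j$ consists of $j$, $m$ and $b$ in binary, the records of blocks $j-1,j,j+1$, and the part of $x$ that initially lies in these three blocks. Its length is $O(b)$.

The \emph{trace} of a block in an epoch lists the direction and new state of each step of the epoch that belongs to the block. It also gives the cell of the first such step, which is the cell of the block nearest to the head when the epoch starts. This determines the cells of all the listed steps, because a head that leaves a block can return only to the cell it left from.

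\subsection{The simulation}
We begin with the two machines that are run in batches.

\begin{lemma}\label{lem:jobs}
There are multitape Turing machines with the following behaviour.
\begin{enumerate}
\item[(i)] Given the dossier of a block, \Expand{} outputs the current contents of the block, in time $O(bm)$ and space $O(b)$.
\item[(ii)] Suppose that a block is light at the end of an epoch. Given its dossier from the start of the epoch and its trace of $\ell$ steps, \Update{} outputs the index of the block and the data described in (b) and (c) for the end of the epoch, whether or not the block is exposed. It uses time $O(bm\lambda)$ and space $O(b\lambda+\ell)$, and its output has length $O(b)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider a light block. If it is not exposed, its \emph{core} is the whole block, and we let $I$ be the interval between the boundaries recorded in (b) for its two neighbours. If it is exposed, both its core and $I$ are the interval between its first and last thin boundaries. In either case $I$ contains the core and lies within three light blocks. So $I$ has at most $3b$ cells and weight at most $3bm$. The dossier gives the initial contents of $I$, the crossing sequences at its ends, and the weight of the core. It also shows whether the head starts to the left of $I$, inside it or to its right.

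We can therefore \emph{replay} the computation in $I$. While the head is inside, apply the transition function of $M$. When it leaves, discard the next entry of the crossing sequence at that end. When it is outside, it can enter only at the end on that side, and the next entry there gives the state in which it does so. Stop as soon as the number of replayed steps belonging to the core equals the weight of the core. At this point exactly the past steps that belong to the core have been reproduced there, and the core has its current contents. Counting down in binary takes amortised constant time, so the replay uses time $O(bm)$ and space $O(b)$.

For (i), copy item (d) if the block is exposed, and otherwise replay.

For (ii), the block was also light at the start of the epoch, and $\ell\leqslant bm$. Call a boundary of the block \emph{known} if it lies between two cells of the old core or is recorded in the old item (c). Every boundary that is thin at the end of the epoch was thin at the start, and so is known. The old crossing sequence of a known boundary is supplied by the replay or by the record, and the trace supplies its continuation.

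In a first pass through the replay and the trace, count the crossings of every known boundary. The counters have $O(\lambda)$ bits and lie side by side on a tape, so a step costs $O(\lambda)$. This identifies the first and last thin boundaries. It also identifies the leftmost least-crossed boundary, since all least-crossed boundaries are thin. In a second pass, write down the three crossing sequences, and count the steps belonging to the cells between the first and last thin boundaries. Those cells lie in the old core, so all their steps are available.
\end{proof}

Between epochs the row program holds the state of $M$, its head position in binary, the archive and $x$. The archive is kept on two stacks, which meet at the record of the block containing the head of $M$. The word $x$ is kept on a tape, whose head rests on the letter of $x$ nearest to the head position of $M$.

\begin{lemma}\label{lem:epoch}
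If at most $\tau-E$ steps have been simulated, then these data can be advanced by $E$ steps of $M$, or until $M$ halts if that is sooner, with $O(E)$ operations and $O(n+S)$ tokens.
\end{lemma}
\begin{proof}
Let the head be in block $j_0$, so that $|j_0|\leqslant E$. During the epoch it stays in blocks $j$ with $|j-j_0|\leqslant E/b$. Hence records change only in the \emph{window} $|j-j_0|\leqslant E/b+1$. The archive covers the window and its two neighbours. There are four stages. Each sort below involves $O(E/b)$ strings of total length $O(E)$. Since $\lambda^2\leqslant b$, it costs $O(E)$ operations and tokens by Lemma~\ref{lem:sort}.

\emph{Stage 1: recover the window.} Form the dossiers of the $O(E/b)$ blocks of the window, in $O(E)$ operations. Run \Expand{} on them as one batch, with $B=O(b)$ and $D=O(bm)$. This takes $O(E+bm\lambda^2)=O(E)$ operations and $O(E)$ tokens. Copy the outputs to a tape and mark the ends of the blocks.

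\emph{Stage 2: run $M$.} Perform the steps of the epoch on this tape, in segments of $b$ steps. The steps of a segment belong to at most two blocks, which are adjacent. Write their directions and new states into two fragments, one for each block, and label the fragments with the block indices. A binary block index has to be updated only once per segment, so a segment takes $O(b)$ operations. Stably sort all fragments by their labels. This gives the traces of the blocks, of total length $O(E)$. Adding the numbers of steps in the traces to the old weights gives the new weights. These determine which blocks are now light and which are exposed.

\emph{Stage 3: choose the new boundaries.} Form an \Update{} job for each block of the window that is still light. If its trace has $\ell$ steps, let its space bound $B$ be the least power of two that is at least $C(b\lambda+\ell)$, for a suitable constant $C$. There are $O(\lambda)$ possible values of $B$. Sort the jobs by $B$ and run one batch for each value that occurs, with $D=O(bm\lambda)$. The jobs have total length $O(E)$, so by Lemma~\ref{lem:batch} and~\eqref{eq:par} the number of operations is
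\[
O\bigl(E+(E/b)\lambda+\lambda\cdot bm\lambda\cdot\lambda^2\bigr)=O(E).
\]
The sum of the space bounds is $O((E/b)\,b\lambda+E)=O(S)$, so the batches use $O(S)$ tokens. Each output has length $O(b)$. Copy the outputs to a tape and sort them by block index.

\emph{Stage 4: store the result.} For every block of the window, Stage~2 has supplied items (a) and (d), and Stage~3 has supplied (b) and (c), wherever they are required. Pop the old records of the window and push the new ones. Update the stored head position, reposition the archive and the head on $x$, and clear the scratch data. This takes $O(E)$ operations.

By Lemma~\ref{lem:size} all stacks of the program have height $O(n+S)$. Lemma~\ref{lem:stack} now gives the bound on tokens.
\end{proof}

\subsection{Proof of main result}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
The row program computes $n$ in binary and finds the least $\lambda\geqslant1$ with $\tau\geqslant n$, in $O(n+1)$ operations. It then makes a \emph{trial} with this $\lambda$. It writes the initial archive, in which all weights are zero and all crossing sequences are empty, in $O(S)$ operations. It then applies Lemma~\ref{lem:epoch} up to $b$ times. If $M$ has not halted, the program erases the archive, rewinds $x$, increments $\lambda$ and starts a new trial.

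A trial takes $O(n+S+bE)=O(\tau)$ operations on rows of length $O(n+S)$. By Lemmas~\ref{lem:stack} and~\ref{lem:row} this is $O(\tau(n+S))$ steps of the 2-tag system.

When $M$ halts we still have to write out its tape, which is blank outside the blocks with $|j|\leqslant E$. Run \Expand{} on all these blocks as one batch. Each record and each letter of $x$ occurs in at most three dossiers, so the dossiers have total length $O(n+S)$. Forming them and running the batch takes
\[
O(n+S+E\lambda+bm\lambda^2)=O(n+S)
\]
operations, on rows of length $O(Eb+n+S)=O(\tau)$. This is again $O(\tau(n+S))$ steps of the 2-tag system. We leave the outputs in the row, delete all other inner tokens, and enter a halting state that names the final state of $M$.

The ratio of consecutive values of $\tau$ lies between $8$ and $512$. So the last trial has $\tau=O(t)$, and the bounds for the trials grow at least geometrically. The total time is
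\[
O\bigl(t\,(n+t^{2/3}\log^2t)\bigr).
\]
If $M$ does not halt, then the trials continue forever.
\end{proof}

\section{Lower bounds}
\subsection{Quadratic time is necessary}
Let $L=\{00,01,10\}^*$ and $n=2k$. The set $L_n$ of words of length $n$ in $L$ has $3^k$ elements. We will show that a fast tag system divides $L_n$ into a small number of sets of the following kind.

\begin{lemma}\label{lem:count}
Let $A\subseteq L_n$, and suppose that $u'v'\in L$ whenever $uv,u'v,uv'\in A$. Then $|A|\leqslant2^{3k/2}$.
\end{lemma}
\begin{proof}
Assume that $A$ is non-empty. Call position $i$ of $x\in A$ \emph{left-free} if some word of $A$ agrees with $x$ before position $i$ and differs from it at $i$. Call it \emph{right-free} if some word of $A$ agrees with $x$ after position $i$ and differs from it at $i$. Let $f(x)$ and $g(x)$ be the numbers of left-free and right-free positions.

Generate a word of $A$ from left to right, tossing a fair coin whenever both letters are possible. This produces $x$ with probability $2^{-f(x)}$. Hence $\sum_{x\in A}2^{-f(x)}=1$, and likewise $\sum_{x\in A}2^{-g(x)}=1$.

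Suppose that position $2i-1$ of $x$ is right-free and position $2i$ is left-free. Write $x=uv$ with $|u|=2i-1$. Then there are $u'v,uv'\in A$ such that $u'$ ends with $1$ and $v'$ begins with $1$, where possibly $u'=u$ or $v'=v$. But then $u'v'\notin L$, a contradiction. So each of the $k$ pairs of positions contributes at most $3$ to $f(x)+g(x)$. By the Cauchy--Schwarz inequality,
\[
|A|\,2^{-3k/2}\leqslant\sum_{x\in A}2^{-(f(x)+g(x))/2}\leqslant1.\qedhere
\]
\end{proof}

Fix a tag system, with alphabet $\Sigma$ and deletion number $\beta$, that decides $L$ under a letterwise encoding. The \emph{stream} of an input $x$ is the word $W_0W_1W_2\cdots$ defined as follows. Its positions are numbered from $0$, and those divisible by $\beta$ are called \emph{read}. We put $W_0=\hat x$. The \emph{generation} $W_{j+1}$ is the concatenation of the words $w_\sigma$ over the read symbols $\sigma$ of $W_j$, where $w_\sigma=\epsilon$ if $\sigma$ has no rule.

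As long as the system runs, the symbol it reads after $i$ steps is the one at position $\beta i$. So its answer is the first answer symbol at a read position of the stream. Every symbol of the stream descends, through the rules, from the code of one input letter. The \emph{phase} of generation $j$ is $p_j=|W_0\cdots W_{j-1}|\bmod\beta$.

\begin{lemma}\label{lem:exchange}
Suppose that the inputs $uv$, $u'v$ and $uv'$, all of length $n$, have the same phases $p_0,\ldots,p_{r+1}$. Then so does $u'v'$. For each $j\leqslant r$, generation $j$ of these four inputs has the form
\[
U_jV_j,\qquad U'_jV_j,\qquad U_jV'_j,\qquad U'_jV'_j
\]
respectively, where the left factors consist of the descendants of the first $|u|$ letters. Each factor is read at the same places in both streams in which it occurs.
\end{lemma}
\begin{proof}
The factorisation for $j=0$ holds because the encoding is letterwise. Suppose that it holds for some $j\leqslant r$, and that all four inputs have phase $p_j$. The first three inputs also share $p_{j+1}$, so $|U_j|\equiv|U'_j|$ and $|V_j|\equiv|V'_j|$ modulo $\beta$. Hence the fourth input has phase $p_{j+1}$ too. In all four streams the left factor starts at a position congruent to $p_j$, and the right factor at a position congruent to $p_j+|U_j|$. So each factor is read at the same places in its two streams, and produces the same word in both. This gives the factorisation for $j+1$.
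\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $R=\lfloor\delta k\rfloor$ for a small constant $\delta>0$. Suppose that every $x\in L_n$ is accepted after fewer than $R^2/\beta$ steps. Then the answer of $x$ is at a position less than $R^2$. Let $r$ be least such that $|W_r|<R$ or $W_r$ contains the answer. The earlier generations have length at least $R$ and precede the answer, so $r<R$.

The \emph{signature} of $x$ consists of $r$, the phases $p_0,\ldots,p_{r+1}$, and one more item. This item is the word $W_r$ if $|W_r|<R$. Otherwise it is the index $i$ of the input letter from which the answer descends. The number of signatures is at most
\begin{equation}\label{eq:sig}
R\,\beta^{R+1}\bigl((|\Sigma|+1)^R+n\bigr).
\end{equation}

Suppose that $uv,u'v,uv'\in L_n$ have the same signature. We claim that $u'v'$ is accepted. By Lemma~\ref{lem:exchange}, no answer symbol is read in its generations before $r$. There are three cases.
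\begin{itemize}
\item The signature contains $W_r$. Then $U_rV_r=U'_rV_r=U_rV'_r$, and so $U'_rV'_r=W_r$. The phases also agree. From this generation on, the stream of $u'v'$ is that of $uv$ and is read at the same places.
\item The signature contains an index $i\leqslant|u|$. Then the answer of $u'v$ lies in $U'_r$, and it is also the answer of $u'v'$.
\item The signature contains an index $i>|u|$. Then the stream of $u'v$ shows that no answer symbol is read in $U'_r$. The answer of $uv'$ lies in $V'_r$, and it is also the answer of $u'v'$.
\end{itemize}
This proves the claim, and so $u'v'\in L$. By Lemma~\ref{lem:count}, at most $2^{3k/2}$ words of $L_n$ share a signature. Hence there are at least $(3/\sqrt8)^k$ signatures. Since $3>\sqrt8$, this exceeds~\eqref{eq:sig} for all large $k$ if $\delta$ is small enough in terms of $\beta$ and $|\Sigma|$. So some $x\in L_n$ takes at least $R^2/\beta=\Omega(n^2)$ steps.
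\end{proof}

\subsection{The exponent $5/3$ and recomputation}
The time of a tag system is, up to a constant factor, the sum of the lengths of the generations it traverses. Our simulation reduces this sum by discarding the results of steps and recomputing them in parallel. The usual model of such strategies is the parallel pebble game.

A \emph{pebbling} of a directed acyclic graph is a sequence $P_0=\emptyset,P_1,\ldots$ of sets of nodes, such that every node of $P_k\setminus P_{k-1}$ has all its predecessors in $P_{k-1}$, and every node lies in some $P_k$. Its \emph{cost} is $\sum_k|P_k|$.

For $h$ divisible by $4$, let $G_h$ be a grid with $2h$ levels and $h^2$ columns. Edges point rightwards along odd levels, leftwards along even levels, and from each node to the node in the same column of the next level. This graph describes the dependencies among the $t=2h^3$ steps of a single-tape machine that sweeps back and forth over $h^2$ cells. The proof below uses the sampling argument of Alwen, Blocki and Pietrzak~\cite{ABP}.

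\begin{proposition}\label{prop:pebble}
Every pebbling of $G_h$ has cost $\Omega(h^5)=\Omega(t^{5/3})$.
\end{proposition}
\begin{proof}
The sweeps form a path through all nodes, so nodes receive their first pebbles one at a time in the order of this path. Let $\theta_r$ be the first time that the last node of level $r$ is pebbled. It suffices to show, for $h\leqslant r\leqslant2h-2$, that the times in $(\theta_r,\theta_{r+2}]$ contribute $\Omega(h^4)$ to the cost.

The interval $(\theta_r,\theta_{r+1}]$ has length at least $h^2$. So we may assume that it contains a time $k$ with $|P_k|<h^2/16$. Divide the grid into $h$ strips of $h$ consecutive columns. At least $h/2$ strips contain at most $h/8$ nodes of $P_k$. We show that the pebbles in each such strip contribute more than $h^3/64$ during $J=(k,\theta_{r+2}]$.

Suppose not, and let $d=h^2/8$. Then the times of $J$ in some residue class modulo $d$ together contribute at most $h/8$ in the strip. Let $F$ be the set of nodes of the strip that are pebbled at one of these times or at time $k$. Thus $|F|\leqslant h/4$. Within the strip, at least $3h/4$ columns avoid $F$, and so do at least $h/4$ of the pairs of levels $(2a-1,2a)$ with $a\leqslant h/2$.

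Follow the leftmost such column from level $1$ to level $r+2$. At each such pair of levels, make a detour to the rightmost such column and back. This path avoids $F$ and has at least $3h^2/8>d$ nodes. Its last node is pebbled at some time in $J$. If a node of the path other than the first is pebbled at some time, then it or its predecessor on the path is pebbled one time step earlier. Going back at most $d$ time steps, we therefore find a pebble on the path at time $k$ or at a time of $J$ in the chosen residue class. This contradicts the choice of the path.
\end{proof}

Proposition~\ref{prop:pebble} is not a lower bound for tag systems, which need not treat the steps of $M$ as indivisible. Whether some other method achieves time $O(nt+t^{c})$ with $c<5/3$ remains open.

\begin{thebibliography}{99}
\bibitem{AB} J.~Alwen and J.~Blocki. Efficiently computing data-independent memory-hard functions. In \emph{CRYPTO}, 2016.
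\bibitem{ABP} J.~Alwen, J.~Blocki and K.~Pietrzak. Depth-robust graphs and their cumulative memory complexity. In \emph{EUROCRYPT}, 2017.
\bibitem{CM} J.~Cocke and M.~Minsky. Universality of tag systems with $P=2$. \emph{J. ACM}, 11(1):15--20, 1964.
\bibitem{Cook} M.~Cook. A concrete view of Rule 110 computation. In \emph{The Complexity of Simple Programs}, EPTCS~1, 2009. arXiv:0906.3248.
\bibitem{HU} J.~E. Hopcroft and J.~D. Ullman. Relations between time and tape complexities. \emph{J. ACM}, 15:414--427, 1968.
\bibitem{IM} O.~H. Ibarra and S.~Moran. Some time-space tradeoff results concerning single-tape and offline TM's. \emph{SIAM J. Comput.}, 12:388--394, 1983.
\bibitem{LL} M.~Li\'skiewicz and K.~Lory\'s. Fast simulations of time-bounded one-tape Turing machines by space-bounded ones. \emph{SIAM J. Comput.}, 19, 1990.
\bibitem{Neary} T.~Neary. \emph{Small universal Turing machines}. PhD thesis, National University of Ireland, Maynooth, 2008.
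\bibitem{NW} T.~Neary and D.~Woods. P-completeness of cellular automaton Rule 110. In \emph{ICALP}, 2006.
\bibitem{Survey} T.~Neary and D.~Woods. The complexity of small universal Turing machines: a survey. arXiv:1110.2230, 2011.
\bibitem{Pat} M.~S. Paterson. Tape bounds for time-bounded Turing machines. \emph{J. Comput. System Sci.}, 6:116--124, 1972.
\bibitem{PF} N.~Pippenger and M.~J. Fischer. Relations among complexity measures. \emph{J. ACM}, 26(2):361--381, 1979.
\bibitem{Post} E.~L. Post. Formal reductions of the general combinatorial decision problem. \emph{Amer. J. Math.}, 65:197--215, 1943.
\bibitem{SS} M.~Sauerhoff and D.~Sieling. Quantum branching programs and space-bounded nonuniform quantum complexity. arXiv:quant-ph/0403164, 2004.
\bibitem{WN} D.~Woods and T.~Neary. On the time complexity of 2-tag systems and small universal Turing machines. In \emph{FOCS}, 2006. arXiv:cs/0612089.
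\end{thebibliography}

\end{document}
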